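\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cl}{cl}

\title{A characterisation of the transversal matroids with transversal duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the matroids that are both transversal and co-transversal, answering a question posed by Welsh in 1971. The characterisation is a Hall-type condition on the bicliques of a bipartite graph. It gives a polynomial-time algorithm that decides whether the dual of a transversal matroid is transversal, and finds a presentation when it is. In contrast, we prove that membership of the maximal minor-closed class of transversal matroids is coNP-complete.
\end{abstract}

\maketitle

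\section{Introduction}

The class of transversal matroids is closed under neither duality nor minors, so it is natural to look for its largest subclass with each of these properties. This paper treats both questions. A matroid $M$ is \emph{bitransversal} if $M$ and $M^*$ are both transversal. Equivalently, $M$ is both a transversal matroid and a strict gammoid \cite{ing73}. These matroids have the same place among transversal matroids that planar graphs have among graphs. Welsh \cite[Problem 29]{wel71} asked for a characterisation of them in 1971. The problem was repeated in the first edition of Oxley's book, as Problem 14.7.4, and by Bonin \cite[Open Problem 6.1]{bon10}.

Several families of bitransversal matroids are known. They include fundamental transversal matroids \cite{las70}, lattice path matroids \cite{bon03}, multi-path matroids \cite{bon07}, and the families constructed in \cite{bw71} and \cite{ebr24}. One can also apply Mason's criterion \cite{mas72} to $M$ and to $M^*$, but this involves exponentially many conditions, each defined by a recursion over the cyclic flats. Bastida \cite{bas24} asked whether bitransversal matroids can be recognised from a presentation in polynomial time, and placed that problem in the second level of the polynomial hierarchy. Our main results, Theorems~\ref{thm: duality}--\ref{thm: algorithm}, answer the questions of Welsh and Bastida. We need some notation to state them.

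Let $\mathcal A = (A_i : i \in I)$ and $\mathcal B = (B_j : j \in J)$ be collections of subsets of a finite set $E$, where $I \cap J = \emptyset$. For $S \subseteq I$ and $T \subseteq J$, write $A(S) = \bigcup_{i \in S} A_i$ and $B(T) = \bigcup_{j \in T} B_j$. The \emph{intersection graph} $H(\mathcal A, \mathcal B)$ is the bipartite graph with parts $I$ and $J$ in which $i$ and $j$ are adjacent when $A_i \cap B_j \neq \emptyset$. A \emph{biclique} of a bipartite graph with parts $I$ and $J$ is a pair $(S,T)$ of non-empty sets $S \subseteq I$ and $T \subseteq J$ such that every vertex of $S$ is adjacent to every vertex of $T$.

\begin{theorem} \label{thm: duality}
Suppose that $\mathcal A$ and $\mathcal B$ each have a transversal, and that $|I| + |J| = |E|$. Then $M[\mathcal B]$ is the dual of $M[\mathcal A]$ if and only if
\begin{equation} \label{eq: main}
|A(S) \cap B(T)| \geq |S| + |T|
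\end{equation}
for every biclique $(S,T)$ of $H(\mathcal A, \mathcal B)$.
\end{theorem}

For example, let $E = \{a,b,c,d,e,f\}$, and let
\begin{align*}
\mathcal A_1 = \mathcal B_1 &= (\{a,b,c,d\}, \{a,b,e,f\}, \{c,d,e,f\}) \,, \\
\mathcal A_2 &= (\{a,b\}, \{c,d\}, \{e,f\}, E) \,, \\
\mathcal B_2 &= (\{a,b,c,d\}, \{a,b,e,f\}) \,.
\end{align*}
The pair $\mathcal A_1, \mathcal B_1$ satisfies (\ref{eq: main}), and both collections present $U_{3,6}$. The pair $\mathcal A_2, \mathcal B_2$ does not, because $\{a,b\}$ meets both sets of $\mathcal B_2$ and has fewer than three elements.

Theorem~\ref{thm: duality} leads to a description of bitransversal matroids in which the elements are subgraphs of a graph. Let $H$ be a bipartite graph with parts $I$ and $J$ and no isolated vertices. A \emph{Hall collection of $H$} is a collection $\mathcal K = ((I_e, J_e) : e \in E)$ of bicliques of $H$, with repetition allowed, such that
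\begin{enumerate}[(i)]
\item $|E| = |V(H)|$, and
\item every biclique $(S,T)$ of $H$ shares an edge with at least $|S| + |T|$ members of $\mathcal K$.
\end{enumerate}
Let $M(\mathcal K)$ be the transversal matroid on $E$ presented by the sets $\{e \in E : i \in I_e\}$, for $i \in I$. Adding or removing loops and coloops does not affect whether a matroid is bitransversal, so the next theorem describes the whole class.

\begin{theorem} \label{thm: model}
A matroid with no loops and no coloops is bitransversal if and only if it is equal to $M(\mathcal K)$ for some Hall collection $\mathcal K$ of a bipartite graph.
\end{theorem}

A graph may have exponentially many bicliques. However, we show that the inequalities (\ref{eq: main}) can all be checked using one maximum-flow computation for each edge. We also show how to compute, from $\mathcal A$, a single collection $\mathcal B$ that it suffices to test.

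\begin{theorem} \label{thm: algorithm}
There is a deterministic polynomial-time algorithm which, given a presentation of a transversal matroid $M$, either returns a presentation of $M^*$ or correctly reports that $M^*$ is not transversal.
\end{theorem}

The intersection graph also determines the lattice of cyclic flats, with the following consequence.

\begin{theorem} \label{thm: configuration}
Let $M$ be a bitransversal matroid. There is a fundamental transversal matroid $M'$ with $|E(M')| = |E(M)|$, and an isomorphism between the lattices of cyclic flats of $M$ and $M'$ that preserves size and rank.
\end{theorem}

By a theorem of Eberhardt \cite{ebe14}, the matroids $M$ and $M'$ then have the same Tutte polynomial. For lattice path matroids, Theorem~\ref{thm: configuration} is due to Bonin and de Mier \cite{bon25}, with $M'$ a rook matroid of Alexandersson and Jal \cite{ale24}.

We turn now to minors. Bastida \cite{bas24} showed that a single-element contraction can be tested for transversality in polynomial time. Toft \cite{tof25}, whose paper was the starting point for this one, sought the maximal minor-closed class of transversal matroids. He introduced path-circular matroids as a common extension of bicircular and multi-path matroids. The members of these three classes all have presentations of a special form that is easy to verify. Our last theorem shows that, unless $\mathrm{NP} = \mathrm{coNP}$, the maximal class has no description by certificates that can be checked in polynomial time.

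\begin{theorem} \label{thm: minors}
It is coNP-complete to decide, given a presentation of a transversal matroid $M$, whether every minor of $M$ is transversal.
\end{theorem}

The standard facts that we use are collected in Section~\ref{prelims}. Theorems~\ref{thm: duality}, \ref{thm: model} and \ref{thm: configuration} are proved in Section~\ref{duals}. Section~\ref{recognition} deduces Theorem~\ref{thm: algorithm} from Theorem~\ref{thm: duality}, and Section~\ref{minorclosed} proves Theorem~\ref{thm: minors}.

\section{Preliminaries and Basic Results} \label{prelims}

We refer to \cite{oxley} for undefined matroid terms. None of the results in this section is new. If $S$ is a set of vertices of a graph, then $N(S)$ is the set of vertices with a neighbour in $S$, and $d(v)$ is the degree of a vertex $v$. A set of vertices is \emph{stable} if no two of its members are adjacent.

\subsection{Transversal Matroids}

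A \emph{transversal} of $\mathcal A = (A_i : i \in I)$ is a set of distinct elements $x_i \in A_i$, one for each $i \in I$. A \emph{partial transversal} is a transversal of a subcollection. The partial transversals are the independent sets of the matroid $M[\mathcal A]$, and $\mathcal A$ is a \emph{presentation} of this matroid. Ranks in $M[\mathcal A]$ can be computed in polynomial time by bipartite matching. Removing a set $X$ from every $A_i$ gives a presentation of $M[\mathcal A] \backslash X$.

We use the theorems of Hall \cite{hal35} and of Ford and Fulkerson \cite{for58}.

\begin{lemma} \label{lem: Hall}
A collection $(A_i : i \in I)$ has a transversal if and only if $|A(S)| \geq |S|$ for all $S \subseteq I$.
\end{lemma}

\begin{lemma} \label{lem: FF}
Two collections $(A_i : i \in I)$ and $(B_j : j \in J)$ with $|I| = |J| = m$ have a common transversal if and only if
$$
|A(S) \cap B(T)| \geq |S| + |T| - m
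$$
for all $S \subseteq I$ and $T \subseteq J$. This can be decided by one maximum-flow computation.
\end{lemma}

\subsection{Cyclic Flats}

A set is \emph{cyclic} in a matroid $M$ if it is a union of circuits, or, equivalently, if its complement is a flat of $M^*$. The closure of a cyclic set is a cyclic flat. The union of the circuits contained in a flat is also a cyclic flat.

\begin{lemma} \label{lem: cyclic}
Let $M$ be a matroid on $E$ with presentation $(A_i : i \in I)$.
\begin{enumerate}[(i)]
\item For all $i \in I$, the set $E - A_i$ is a flat of $M$, and so $A_i$ is cyclic in $M^*$.
\item If $X$ is cyclic in $M$, then $r(X) = |\{i \in I : A_i \cap X \neq \emptyset\}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partial transversal contained in $E - A_i$ does not use $A_i$, so it can be extended by any element of $A_i$. This gives (i).

By K\H{o}nig's theorem, there are sets $X' \subseteq X$ and $I' \subseteq I$ such that $|X'| + |I'| = r(X)$, and $A_i \cap X \subseteq X'$ for all $i \notin I'$. An element $x \in X'$ would satisfy $r(X - x) \leq r(X) - 1$, which is impossible when $X$ is cyclic. Thus $X' = \emptyset$, and at most $r(X)$ of the sets meet $X$. Clearly at least $r(X)$ of them do, so (ii) holds.
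\end{proof}

\begin{lemma} \label{lem: nullity}
Suppose that $\mathcal B = (B_j : j \in J)$ is a presentation of $M^*$ that has a transversal. If $F$ is a flat of $M$, then $|F| - r(F) = |\{j \in J : B_j \subseteq F\}|$.
\end{lemma}

\begin{proof}
The set $E(M) - F$ is cyclic in $M^*$, where it has rank $|J| - (|F| - r(F))$. Apply Lemma~\ref{lem: cyclic}(ii).
\end{proof}

\subsection{Presentations}

If a basis of $M[\mathcal A]$ is a transversal of a subcollection of $\mathcal A$, then that subcollection also presents $M[\mathcal A]$; see \cite[Section 2.4]{oxley}. So any presentation can be reduced, in polynomial time, to one that has a transversal. Enlarging its sets as far as possible without changing the matroid gives the \emph{maximal presentation}, which has the following property \cite{bon72, bon10}.

\begin{lemma} \label{lem: maximal}
Every transversal matroid $M$ has a presentation consisting of $r(M)$ sets, each of which is a cyclic flat of $M^*$.
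\end{lemma}

\section{Dual Presentations} \label{duals}

Throughout this section, $\mathcal A = (A_i : i \in I)$ and $\mathcal B = (B_j : j \in J)$ are collections of subsets of $E$, and neighbourhoods are taken in $H(\mathcal A, \mathcal B)$. A pair $(S,T)$ with $S \subseteq I$ and $T \subseteq J$ is \emph{linked} if $S \subseteq N(T)$ and $T \subseteq N(S)$. Every biclique is linked, and so is $(\emptyset, \emptyset)$.

We shall see that duality amounts to (\ref{eq: main}) holding for all linked pairs. The first lemma reduces this global condition to a local one.

\begin{lemma} \label{lem: local}
If (\ref{eq: main}) holds for every biclique, then it holds for every linked pair.
\end{lemma}

\begin{proof}
Let $(S,T)$ be linked. We use induction on $|S| + |T|$, and may assume that $(S,T)$ is neither a biclique nor $(\emptyset, \emptyset)$. Then some $i \in S$ has a non-neighbour in $T$. Define
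$$
T_1 = T \cap N(i) \,, \qquad T_2 = T - T_1 \,, \qquad S_2 = S \cap N(T_2) \,, \qquad S_1 = S - S_2 \,.
$$
Both $T_1$ and $T_2$ are non-empty, and $i \in S_1$.

Each vertex of $T_2$ has a neighbour in $S$, and that neighbour lies in $S_2$. Hence $(S_2, T_2)$ is linked. Each vertex of $S_1$ has a neighbour in $T$ but none in $T_2$, and each vertex of $T_1$ is adjacent to $i$. Hence $(S_1, T_1)$ is linked.

There are no edges between $S_1$ and $T_2$, so $A(S_1) \cap B(T_2) = \emptyset$. Therefore $A(S_1) \cap B(T_1)$ and $A(S_2) \cap B(T_2)$ are disjoint subsets of $A(S) \cap B(T)$. By induction,
$$
|A(S) \cap B(T)| \geq |S_1| + |T_1| + |S_2| + |T_2| = |S| + |T| \,,
$$
as required.
\end{proof}

\begin{lemma} \label{lem: necessary}
If $M = M[\mathcal A]$ and $M^* = M[\mathcal B]$, then (\ref{eq: main}) holds for every linked pair.
\end{lemma}

\begin{proof}
Let $(S,T)$ be linked, and put $X = A(S) \cap B(T)$ and $Z = E - B(T)$. It is enough to prove that
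\begin{equation} \label{eq: sandwich}
|T| \leq r^*(Z \cup X) - r^*(Z) \leq |X| - |S| \,.
\end{equation}

By Lemma~\ref{lem: cyclic}, the set $B(T)$ is cyclic in $M$ and has rank $|N(T)|$. The set $B(T) - X$ meets $A_i$ only if $i \in N(T) - S$. Since $S \subseteq N(T)$, its rank is at most $|N(T)| - |S|$. The formula for the dual rank function now gives
$$
r^*(Z \cup X) - r^*(Z) = |X| + r(B(T) - X) - r(B(T)) \leq |X| - |S| \,.
$$

Similarly, $A(S)$ is cyclic in $M^*$ and $r^*(A(S)) = |N(S)|$. So there are distinct elements $x_j \in A(S) \cap B_j$, for $j \in N(S)$. Choose also a set $J' \subseteq J$ of size $r^*(Z)$ and distinct elements $z_j \in Z \cap B_j$, for $j \in J'$. By the definition of $Z$, we have $J' \cap T = \emptyset$. If $j \in J' - N(S)$, then $z_j \notin A(S)$. It follows that
$$
\{x_j : j \in N(S)\} \cup \{z_j : j \in J' - N(S)\}
$$
is a partial transversal of $\mathcal B$ of size $|J' \cup N(S)|$. It is contained in $Z \cup A(S) = Z \cup X$. Since $T \subseteq N(S)$, its size is at least $r^*(Z) + |T|$. This proves (\ref{eq: sandwich}).
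\end{proof}

\begin{lemma} \label{lem: sufficient}
Suppose that $\mathcal B$ has a transversal and that (\ref{eq: main}) holds for every linked pair. If $D$ is a transversal of $\mathcal A$, then $E - D$ contains a transversal of $\mathcal B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: Hall}, we must show that $|B(T) - D| \geq |T|$ for all $T \subseteq J$. Let $T_0$ be the set of members of $T$ that are isolated in $H(\mathcal A, \mathcal B)$. Put $T_1 = T - T_0$ and $S = N(T_1)$.

The pair $(S, T_1)$ is linked, so the set $X = A(S) \cap B(T_1)$ has at least $|S| + |T_1|$ elements. If the element of $D$ that represents $A_i$ lies in $X$, then $i \in S$. Hence $|X \cap D| \leq |S|$, and so $|X - D| \geq |T_1|$.

The set $B(T_0)$ is disjoint from $A(I)$, which contains both $X$ and $D$. Also $|B(T_0)| \geq |T_0|$, since $\mathcal B$ has a transversal. Therefore $|B(T) - D| \geq |T_1| + |T_0| = |T|$.
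\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: duality}]
Necessity follows from Lemma~\ref{lem: necessary}. Conversely, suppose that (\ref{eq: main}) holds for every biclique. By Lemmas~\ref{lem: local} and \ref{lem: sufficient}, the complement of each basis of $M[\mathcal A]$ contains a basis of $M[\mathcal B]$. As $|I| + |J| = |E|$, the complement is equal to that basis. The same argument applies with $\mathcal A$ and $\mathcal B$ interchanged, so the two matroids are dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: model}]
Let $\mathcal K = ((I_e, J_e) : e \in E)$ be a Hall collection of $H$. Put $A_i = \{e : i \in I_e\}$ and $B_j = \{e : j \in J_e\}$. A biclique $(S,T)$ shares an edge with $(I_e, J_e)$ exactly when $e \in A(S) \cap B(T)$. Every edge of $H$ is itself a biclique, and so lies in a member of $\mathcal K$. Thus $H = H(\mathcal A, \mathcal B)$, and (\ref{eq: main}) holds for all bicliques. Since $H$ has no isolated vertices, $(S, N(S))$ is linked for all $S \subseteq I$. By Lemmas~\ref{lem: local} and \ref{lem: Hall}, the collection $\mathcal A$ has a transversal, and by symmetry so does $\mathcal B$. Theorem~\ref{thm: duality} now gives $M(\mathcal K)^* = M[\mathcal B]$.

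Conversely, let $M$ be bitransversal with no loops or coloops. Choose presentations $\mathcal A$ of $M$ and $\mathcal B$ of $M^*$ that have transversals, so that $|I| + |J| = |E|$. For each $e \in E$, the sets $I_e = \{i : e \in A_i\}$ and $J_e = \{j : e \in B_j\}$ are non-empty, so they form a biclique of $H(\mathcal A, \mathcal B)$. No set of $\mathcal A$ or $\mathcal B$ is empty, so this graph has no isolated vertices. By Theorem~\ref{thm: duality}, these bicliques form a Hall collection $\mathcal K$, and $M = M(\mathcal K)$.
\end{proof}

For a cyclic flat $F$ of $M[\mathcal A]$, let $S_F = \{i \in I : A_i \cap F = \emptyset\}$ and $T_F = \{j \in J : B_j \subseteq F\}$.

\begin{lemma} \label{lem: stable}
Suppose that $M = M[\mathcal A]$ and $M^* = M[\mathcal B]$, and that both collections have transversals. Then $F \mapsto S_F \cup T_F$ is a bijection from the cyclic flats of $M$ to the maximal stable sets of $H(\mathcal A, \mathcal B)$. Moreover, $F \subseteq F'$ if and only if $T_F \subseteq T_{F'}$, and
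$$
r(F) = |I| - |S_F| \,, \qquad |F| - r(F) = |T_F| \,.
$$
\end{lemma}

\begin{proof}
The two equations are Lemmas~\ref{lem: cyclic}(ii) and \ref{lem: nullity}. The set $E - A(S_F)$ contains the flat $F$ and has rank at most $|I| - |S_F|$, so $F = E - A(S_F)$. The same argument, applied to the cyclic flat $E - F$ of $M^*$, gives $F = B(T_F)$. It follows that $T_F = J - N(S_F)$ and $S_F = I - N(T_F)$, so $S_F \cup T_F$ is a maximal stable set. The equation $F = B(T_F)$ also gives injectivity and the statement about inclusion.

Now let $S \cup T$ be a maximal stable set, with $S \subseteq I$ and $T \subseteq J$. By Lemma~\ref{lem: cyclic}(i), the set $B(T)$ is cyclic and $E - A(S)$ is a flat containing it. Hence $F = \cl(B(T))$ is a cyclic flat with $S \subseteq S_F$ and $T \subseteq T_F$. By maximality, $S \cup T = S_F \cup T_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: configuration}]
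Choose presentations $\mathcal A$ of $M$ and $\mathcal B$ of $M^*$ that have transversals. Define collections $\mathcal A'$ and $\mathcal B'$ of subsets of $I \cup J$ by $A'_i = N(i) \cup \{i\}$ and $B'_j = N(j) \cup \{j\}$. Each set of $\mathcal A'$ has an element lying in no other, so $M' = M[\mathcal A']$ is, by definition, a fundamental transversal matroid. We have $H(\mathcal A', \mathcal B') = H(\mathcal A, \mathcal B)$, and $S \cup T \subseteq A'(S) \cap B'(T)$ for every biclique $(S,T)$. By Theorem~\ref{thm: duality}, the collection $\mathcal B'$ presents the dual of $M'$. Now apply Lemma~\ref{lem: stable} to both $M$ and $M'$.
\end{proof}

\section{Recognising Bitransversal Matroids} \label{recognition}

Like Bastida's algorithm for single-element contractions \cite{bas24}, our algorithm builds a candidate presentation and then verifies it. We deal with verification first.

Let $ij$ be an edge of $H(\mathcal A, \mathcal B)$, with $i \in I$ and $j \in J$. Let $\mathcal A^{ij}$ consist of the sets $A_{i'}$ for $i' \in N(j)$, together with $d(i)$ extra copies of $A_i$. Let $\mathcal B^{ij}$ consist of the sets $B_{j'}$ for $j' \in N(i)$, together with $d(j)$ extra copies of $B_j$. Each of these collections has $d(i) + d(j)$ members.

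\begin{lemma} \label{lem: flow}
The inequality (\ref{eq: main}) holds for every biclique of $H(\mathcal A, \mathcal B)$ if and only if, for every edge $ij$, the collections $\mathcal A^{ij}$ and $\mathcal B^{ij}$ have a common transversal.
\end{lemma}

\begin{proof}
Suppose that the common transversals exist, and let $(S,T)$ be a biclique. Choose $i \in S$ and $j \in T$. Then $S \subseteq N(j)$ and $T \subseteq N(i)$. Apply Lemma~\ref{lem: FF} to the subcollections of $\mathcal A^{ij}$ and $\mathcal B^{ij}$ formed by the sets indexed by $S$ and $T$ and all the extra copies. This gives
$$
|A(S) \cap B(T)| \geq (|S| + d(i)) + (|T| + d(j)) - (d(i) + d(j)) = |S| + |T| \,.
$$

Conversely, suppose that (\ref{eq: main}) holds for every biclique. Let $ij$ be an edge, and let $m = d(i) + d(j)$. Take $p$ members of $\mathcal A^{ij}$ and $q$ members of $\mathcal B^{ij}$. Let $S \subseteq N(j)$ and $T \subseteq N(i)$ be the sets of indices that occur, where the extra copies have indices $i$ and $j$. By Lemma~\ref{lem: FF}, we must show that $|A(S) \cap B(T)| \geq p + q - m$.

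If $i \in S$ and $j \in T$, then $(S,T)$ is linked and $p + q - m \leq |S| + |T|$, so Lemma~\ref{lem: local} applies. If $i \notin S$ and $j \in T$, then $p + q - m \leq p = |S|$. Here either $S$ is empty or $(S, \{j\})$ is a biclique, so $|A(S) \cap B_j| \geq |S|$. The case where $i \in S$ and $j \notin T$ is symmetric. Finally, if $i \notin S$ and $j \notin T$, then $p + q \leq m$.
\end{proof}

Now let $M = M[\mathcal A]$. If $M^*$ is transversal, then its maximal presentation can be read from Mason's $\alpha$-function \cite{mas72}. The next lemma allows us to find this presentation while visiting only polynomially many cyclic flats.

Let $F$ be a cyclic flat of $M$. For each $i \in I$ such that $A_i \cap F \neq \emptyset$, let $F^i$ be the union of the circuits contained in $F - A_i$. We call these sets the \emph{children} of $F$. They can be computed in polynomial time, since $F^i$ is obtained by removing the coloops of $M | (F - A_i)$.

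\begin{lemma} \label{lem: children}
Each child of $F$ is a cyclic flat properly contained in $F$. Each cyclic flat properly contained in $F$ is contained in a child of $F$.
\end{lemma}

\begin{proof}
The first statement holds because $F - A_i$ is a flat, by Lemma~\ref{lem: cyclic}(i). Let $F'$ be a cyclic flat properly contained in $F$. Then $r(F') < r(F)$. By Lemma~\ref{lem: cyclic}(ii), some $A_i$ meets $F$ but not $F'$, and so $F' \subseteq F^i$.
\end{proof}

Given a collection $\mathcal C$ of subsets of $E$, call a cyclic flat $F$ \emph{deficient} if it contains fewer than $|F| - r(F)$ members of $\mathcal C$, counted with multiplicity. Start with $\mathcal C$ empty, and perform the following round $|E| - r(M)$ times.
\begin{enumerate}[(i)]
\item Let $F$ be the union of all circuits of $M$.
\item While $F$ has a deficient child, replace $F$ by such a child.
\item Append $F$ to $\mathcal C$.
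\end{enumerate}
Each replacement makes $F$ smaller, so the procedure takes polynomial time for every $M$. We call its output a \emph{candidate} for $M$.

\begin{lemma} \label{lem: candidate}
If $M^*$ is transversal, then every candidate for $M$ is a presentation of $M^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: maximal}, there is a presentation $\mathcal B$ of $M^*$ consisting of $|E| - r(M)$ cyclic flats of $M$. We show by induction that $\mathcal C$ is always a submultiset of $\mathcal B$. It then equals $\mathcal B$ after the last round.

Suppose this holds at the start of a round. By Lemma~\ref{lem: nullity}, a cyclic flat is deficient exactly when it contains a member of the non-empty multiset $\mathcal B - \mathcal C$. Thus $F$ is deficient in step (i), and it stays deficient during step (ii). So the set $F$ appended in step (iii) contains a member $B$ of $\mathcal B - \mathcal C$. If $B \neq F$, then, by Lemma~\ref{lem: children}, some child of $F$ contains $B$. That child is deficient, so step (ii) would not have ended. Hence $F = B$, which completes the induction.
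\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: algorithm}]
Reduce the given presentation to a presentation $\mathcal A$ with $r(M)$ sets, and compute a candidate $\mathcal C$. By Theorem~\ref{thm: duality} and Lemma~\ref{lem: candidate}, the matroid $M^*$ is transversal if and only if $\mathcal C$ has a transversal and the pair $\mathcal A, \mathcal C$ satisfies (\ref{eq: main}) for every biclique. In that case, $\mathcal C$ presents $M^*$. The first condition is a matching problem. By Lemmas~\ref{lem: flow} and \ref{lem: FF}, the second is decided by at most $|E|^2/4$ maximum-flow computations.
\end{proof}

\section{The Maximal Minor-Closed Class} \label{minorclosed}

The proof of Theorem~\ref{thm: minors} is suggested by the following example. Let $P_1$, $P_2$ and $P_3$ be disjoint three-element sets, let $e$ be a further element, and let $E$ be the set of all ten elements. The collection $(P_1 \cup \{e\}, P_2 \cup \{e\}, P_3 \cup \{e\})$ presents a matroid whose contraction by $e$ has rank two and three non-trivial parallel classes. That contraction is not transversal. If we add $E$ as a fourth set, then the contraction by $e$ has presentation $(P_1 \cup P_2, P_1 \cup P_3, P_2 \cup P_3)$. So a copy of the ground set can absorb an obstruction to transversality.

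This example also shows that the tree condition of \cite[Theorem 1.1]{tof25} is not necessary for a contraction to be transversal. In the four-set presentation, each $P_a \cup P_b \cup \{e\}$ with $a \neq b$ is a flat of the dual, so every presenting graph in the sense of \cite{tof25} contains a triangle. We do not use that theorem.

We now construct a matroid that can absorb $k$ such obstructions, but not $k+1$. Let $G$ be a simple cubic graph with vertex set $V$ and edge set $L$, and let $0 \leq k < |V|$. Deciding whether $G$ has a stable set of size $k+1$ is NP-complete \cite[Problem GT20]{gar79}. Take disjoint sets $D$ and $U$ of new indices with
$$
|D| = |V| + \binom{|L|}{2} + 4 \qquad \text{and} \qquad |U| = k \,.
$$
Put $I = L \cup D \cup U$ and $t = |I|$. Let $\Sigma$ consist of the one-element subsets of $L \cup D$ and the two-element subsets of $L$. Every non-empty subset of a member of $\Sigma$ is again in $\Sigma$.

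For each $\sigma \in \Sigma$, take a set $Q_\sigma$ of $t$ new elements. Let $Q$ be the disjoint union of these sets, and let $E = V \cup Q$. Define $\mathcal A = (A_i : i \in I)$ by the following rules.
\begin{enumerate}[(i)]
\item An element of $Q_\sigma$ lies in $A_i$ if and only if $i \notin \sigma$.
\item A vertex $v \in V$ lies in $A_i$ if and only if $i \in U$ or $i$ is an edge incident with $v$.
\end{enumerate}
Let $M = M[\mathcal A]$. Each $A_i$ has at least $t$ elements, so $r(M) = t$. By Lemma~\ref{lem: Hall}, the vertices of a cubic graph can be matched to distinct incident edges, so $V$ is independent in $M$. For $\tau \subseteq I$, the set $Q_\sigma$ is disjoint from $A(\tau)$ if $\tau \subseteq \sigma$, and is contained in $A(\tau)$ otherwise.

For $Y \subseteq E$, let $\Gamma(Y) \subseteq \Sigma$ consist of
\begin{enumerate}[(i)]
\item the singletons $\{i\} \in \Sigma$ such that $A_i \cap Y = \emptyset$, and
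\item the pairs $\{i, i'\} \in \Sigma$ such that $A_i \cap Y = A_{i'} \cap Y = \{y\}$ for some element $y$.
\end{enumerate}
No member of $\Gamma(Y)$ contains another. Let $\gamma_Y(\tau)$ be the number of members of $\Gamma(Y)$ contained in $\tau$.

\begin{lemma} \label{lem: bases}
Let $Y$ be independent in $M$, and let $X \subseteq E - Y$ with $|X| = t - |Y|$. Then $X$ is a basis of $M / Y$ if and only if $|X \cap A(\tau)| \geq \gamma_Y(\tau)$ for all $\tau \in \Sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: Hall}, the set $X$ is a basis of $M / Y$ if and only if
\begin{equation} \label{eq: Hall contraction}
|(X \cup Y) \cap A(\tau)| \geq |\tau|
\end{equation}
for all non-empty $\tau \subseteq I$. Suppose that $\tau \notin \Sigma$. Then $E - A(\tau)$ is a subset of $V$, so it is independent. It meets at most $t - |\tau|$ sets of $\mathcal A$, so it has at most $t - |\tau|$ elements. Hence (\ref{eq: Hall contraction}) holds automatically.

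Now let $\tau \in \Sigma$. If $|Y \cap A(\tau)| \leq 1$, then the definition of $\Gamma(Y)$ gives $\gamma_Y(\tau) = |\tau| - |Y \cap A(\tau)|$, so (\ref{eq: Hall contraction}) is the stated inequality. If $|Y \cap A(\tau)| \geq 2$, then (\ref{eq: Hall contraction}) holds automatically. In this case either $\gamma_Y(\tau) = 0$, or $\tau$ contains exactly one member of $\Gamma(Y)$, which is a singleton. The stated inequality for $\tau$ is then trivial, or follows from the one for that singleton.
\end{proof}

We next compute $|\Gamma(Z)|$ for $Z \subseteq V$. Let $d_v$ be the number of neighbours of $v$ in $Z$. The number of edges with an end in $Z$ is $\sum_{v \in Z} (3 - d_v/2)$. Every other member of $L \cup D$ gives a singleton in $\Gamma(Z)$, and each $v \in Z$ gives $\binom{3 - d_v}{2}$ pairs. Therefore
\begin{equation} \label{eq: count}
|Z| + |\Gamma(Z)| = t - k + \sum_{v \in Z} \left( \binom{3 - d_v}{2} + \frac{d_v}{2} - 2 \right) \,.
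\end{equation}
For $d_v = 0, 1, 2, 3$, the summand is $1, -\tfrac12, -1, -\tfrac12$, respectively.

\begin{lemma} \label{lem: count}
Suppose that $G$ has no stable set of size $k+1$, and let $Z \subseteq E$. Then either $|Z| + |\Gamma(Z)| \leq t$, or some member of $\Sigma$ contains every member of $\Gamma(Z)$.
\end{lemma}

\begin{proof}
If $Z \subseteq V$, then the vertices $v \in Z$ with $d_v = 0$ form a stable set, so (\ref{eq: count}) gives the first outcome. We may therefore assume that $Z$ meets some $Q_\sigma$. Every singleton in $\Gamma(Z)$ is then contained in $\sigma$. If $\Gamma(Z)$ has no pairs, the second outcome holds. If $|Z \cap Q| \leq 2$, then
$$
|Z| + |\Gamma(Z)| \leq (|V| + 2) + 2 + \binom{|L|}{2} = |D| \leq t \,.
$$

In the remaining case, $|Z \cap Q| \geq 3$ and $\Gamma(Z)$ has a pair $\pi$. We have $Q - Q_\pi \subseteq A(\pi)$ and $|Z \cap A(\pi)| = 1$, so $|Z \cap Q_\pi| \geq 2$. Each $\tau \in \Gamma(Z)$ satisfies $|Z \cap A(\tau)| \leq 1$. Hence $Q_\pi \not\subseteq A(\tau)$, and so $\tau \subseteq \pi$.
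\end{proof}

\begin{lemma} \label{lem: good}
If $G$ has no stable set of size $k+1$, then every minor of $M$ is transversal.
\end{lemma}

\begin{proof}
Deletion preserves transversality, so it suffices to consider $M / Y$ with $Y$ independent. Let $X$ be a basis of $M / Y$. Let $\Gamma'$ be a non-empty subset of $\Gamma(Y)$, and let $\tau$ be the union of its members. We claim that
\begin{equation} \label{eq: claim}
|X \cap A(\tau)| \geq |\Gamma'| \,.
\end{equation}
If $\tau \in \Sigma$, this follows from Lemma~\ref{lem: bases}. Otherwise, put $Z = Y \cup (X - A(\tau))$. Then $Z \cap A_i = Y \cap A_i$ for all $i \in \tau$, so $\Gamma' \subseteq \Gamma(Z)$. No member of $\Sigma$ contains $\tau$, so Lemma~\ref{lem: count} gives
$$
|X \cap A(\tau)| = t - |Z| \geq |\Gamma(Z)| \geq |\Gamma'| \,.
$$
This proves the claim. In particular, $|\Gamma(Y)| \leq t - |Y|$.

Let $\mathcal A'$ consist of the sets $A(\sigma) - Y$ for $\sigma \in \Gamma(Y)$, together with $t - |Y| - |\Gamma(Y)|$ copies of $E - Y$. By (\ref{eq: claim}) and Lemma~\ref{lem: Hall}, every basis of $M / Y$ is a transversal of $\mathcal A'$. Conversely, every transversal of $\mathcal A'$ satisfies the inequalities of Lemma~\ref{lem: bases}. Thus $M / Y = M[\mathcal A']$.
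\end{proof}

\begin{lemma} \label{lem: bad}
If $Y$ is a stable set of $G$ of size $k+1$, then $M / Y$ is not transversal.
\end{lemma}

\begin{proof}
The set $Y$ is independent in $M$, so $M / Y$ has rank $\rho = t - |Y| \geq 3$. By (\ref{eq: count}), we have $|\Gamma(Y)| = \rho + 1$. For each $\sigma \in \Gamma(Y)$, choose a $\rho$-element subset $C_\sigma$ of $Q_\sigma$. This set is disjoint from $A(\sigma)$, so it is dependent in $M / Y$ by Lemma~\ref{lem: bases}.

Let $\sigma'$ be another member of $\Gamma(Y)$, and obtain $X$ from $C_\sigma$ by replacing any one element with an element of $C_{\sigma'}$. We check the inequality of Lemma~\ref{lem: bases} for each $\tau \in \Sigma$. If $\tau \not\subseteq \sigma$, then $|X \cap A(\tau)| \geq \rho - 1 \geq 2 \geq \gamma_Y(\tau)$. If $\tau$ is a proper subset of $\sigma$, then $\gamma_Y(\tau) = 0$. If $\tau = \sigma$, then $\gamma_Y(\tau) = 1$, and the new element lies in $A(\tau)$ because $\sigma \not\subseteq \sigma'$. So $X$ is a basis of $M / Y$. It follows that each $C_\sigma$ is a circuit of $M / Y$, and that the union of any two of these circuits is spanning.

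Suppose that $M / Y$ has a presentation with $\rho$ sets. By Lemma~\ref{lem: cyclic}(ii), each of the $\rho + 1$ circuits $C_\sigma$ is disjoint from one of these sets. So two of the circuits are disjoint from the same set. Their union is then not spanning, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: minors}]
The presentation $\mathcal A$ can be built from $G$ and $k$ in polynomial time. By Lemmas~\ref{lem: good} and \ref{lem: bad}, the problem is coNP-hard.

For membership of coNP, we use \cite[Theorem 1]{bas24}: given a presentation of a transversal matroid and an element, one can decide in polynomial time whether contracting that element gives a transversal matroid, and obtain a presentation if it does. If some minor of a transversal matroid is not transversal, then some contraction is not. So there is a sequence of elements whose successive contractions are all transversal except for the last. This sequence is a certificate. It is checked by running Bastida's algorithm once for each element, reducing the presentation after each step to one that has a transversal.
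\end{proof}

\end{document}
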